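\documentclass[aps,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact electromagnetic waves along null geodesics, without global hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the geometrical optics limit is attained by exact solutions of Maxwell's equations, in spacetimes that may contain closed timelike curves. If no null geodesic is imprisoned in a compact set, then on any compact region every light ray is followed by exact Maxwell fields, with a stress tensor error of the order of the inverse frequency. If the spacetime is also analytic and null pseudoconvex, as G\"odel's is, the fields can be taken global. Flat examples show that neither condition on the geodesics can be dropped. In G\"odel spacetime with fixed rotation rate $\Omega$, we construct explicit finite-energy pulses of frequency $\omega$ that follow any given ray for times $\ll\omega/\Omega^2$, and axial rays forever. We also prove that every local Maxwell field in G\"odel spacetime agrees near any given point with a global one. These results prove, strengthen and delimit the conclusion of Linnemann and Read (2021).
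\end{abstract}

\maketitle

\section{Introduction}

The statement that light follows null geodesics comes in versions of different strength. The first is formal: a high-frequency ansatz in Maxwell's equations has, at leading order, a null wave vector \cite{MTW}. The second is local: wavefronts are null hypersurfaces \cite{Friedlander}. The third is that there are exact solutions whose energy collects on a single null geodesic. This was proved for Maxwell fields by Geroch and Weatherall \cite{GW}, and for scalar waves by Sbierski \cite{Sbierski}. For inhomogeneous optical media it has recently been refined to include the spin Hall correction \cite{COS}. All three works obtain their solutions from an initial value problem.

G\"odel spacetime has no global initial value problem, and it is here that the optical limit has been disputed. Asenjo and Hojman \cite{AH} exhibited G\"odel modes whose wave vector cannot be exactly null. Linnemann and Read \cite{LR} replied that the dispersion relation of these modes becomes null as $\Omega/\omega\to0$, and concluded that the limit can be taken in every spacetime. Their argument is of the first kind. It leaves open whether any field on the given spacetime follows a given ray. With closed timelike curves this is a real question, since a local solution may be inconsistent with its own continuation.

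In this article we establish the following. (A) The optical limit in the third sense holds under conditions on null geodesics that allow causality to fail (Theorem~\ref{t1}). (B) Without those conditions it can fail, even in flat spacetimes. (C) In G\"odel spacetime it is realised by explicit pulses, with bounds that hold over arbitrarily many curvature times (Theorem~\ref{t2}). (D) In a class of spacetimes including G\"odel's, all local Maxwell fields at a point extend globally if and only if no null geodesic passes through that point twice (Theorem~\ref{t3}).

Our methods have several sources. The duality argument goes back to Duistermaat and H\"ormander \cite{DH}, and Rauch and Wigner \cite{RW} used it to prove global solvability of Casimir operators. Gaussian beams are classical \cite{Ralston}. For scalar operators on compact non-trapping regions, they were combined with solvability theory in \cite{OSSU}, which is the closest precedent for Theorem~\ref{t1}(a). Existence theorems for waves in the presence of closed timelike curves are known for certain stationary, asymptotically flat spacetimes \cite{Bachelot,Friedman}. Electromagnetic modes in G\"odel spacetime were studied in \cite{Mashhoon,CVD}, and the analogy with Landau levels appears in \cite{DFS}. We do not claim the individual modes as new. To our knowledge, Theorems~\ref{t1}(b), \ref{t2} and \ref{t3} are new.

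In \S\ref{s2} we develop a substitute for the initial value problem. We then take up (A)--(D) in \S\S\ref{s3}--\ref{s6}, in that order.

\section{Maxwell's equations without an initial value problem}\label{s2}

Let $(M,g)$ be a smooth, connected, time-oriented spacetime of dimension four. A Maxwell field is a smooth real two-form with $dF=0$ and $\delta F=0$. Its stress tensor is
\[
T_{\mu\nu}[F]=F_{\mu\rho}F_\nu{}^\rho-\tfrac14 g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}.
\]
We treat this gauge-invariant theory only, without the extra Ricci coupling considered in \cite{LR}.

Write $\Box=d\delta+\delta d$. Since $\delta d\delta\Pi=\delta\Box\Pi$, any complex two-form $\Pi$ with $\Box\Pi=0$ gives a Maxwell field
\begin{equation}\label{hertz}
F=\re d\delta\Pi .
\end{equation}
Such a $\Pi$ is a Hertz potential \cite{CK}. It is subject to no gauge constraint. On two-forms, $\Box$ equals $-\nabla^\mu\nabla_\mu$ plus curvature terms, and it is its own transpose for the pairing $\int\Pi_{\mu\nu}\Phi^{\mu\nu}dV$.

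We use two conditions from \cite{DH}.
\begin{itemize}
\item[(N)] \emph{Non-imprisonment.} No inextendible null geodesic lies in a compact set.
\item[(P)] \emph{Null pseudoconvexity.} For each compact $K$ there is a compact set containing all null geodesic segments with both ends in $K$.
\end{itemize}
A null geodesic confined to a compact set in one direction has an inextendible one in its limit set. So under (N), every null geodesic leaves each compact set in both directions. Under (N) and (P) together it eventually stays out, so that it is a proper map into $M$.

We also use two propagation theorems, for a distributional two-form $\phi$ on an open set $O$.
\begin{itemize}
\item[(F1)] If $\Box\phi\in H^s_{\rm loc}(O)$, then the $H^{s+1}$ wavefront set of $\phi$ consists of null covectors and is invariant under the geodesic flow in $O$. See \cite{DH}, and \cite{Dencker,IS} for vector bundles.
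\item[(F2)] If $g$ is analytic and $\Box\phi=0$ in $O$, the same holds for the analytic wavefront set. See \cite[Ch.~III, \S2]{SKK}, which covers systems, and \cite[\S8.6]{H1} for the scalar case.
\end{itemize}

Let $\E$ be the Fr\'echet space of smooth complex two-forms on $M$. Its dual $\E'$ consists of the compactly supported distributional two-forms, and $H^s_K$ denotes those of Sobolev class $s$ supported in $K$. For closed $X\subset M$, let $\E(X)$ be $\E$ modulo the forms vanishing to infinite order on $X$. Its dual is the set of elements of $\E'$ supported in $X$ \cite[Thm.~2.3.3]{H1}.

\begin{lemma}\label{l1}
Assume (N), and let $\phi\in\E'$.
(i) If $\Box\phi\in H^s$, then $\phi\in H^{s+1}$.
(ii) If $g$ is analytic and (P) holds, then for each compact $K$ there is a compact $K'$, independent of $\phi$, such that $\supp\Box\phi\subset K$ implies $\supp\phi\subset K'$.
\end{lemma}

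\begin{proof}
Every null geodesic leaves $\supp\phi$, so (i) follows from (F1).

For (ii), let $K_1\supset K$ be the compact set given by (P). Suppose that $\phi$ is not analytic at a point $x\notin K_1$. By (F2), some null geodesic through $x$ stays in $\supp\phi$, in each direction, until it meets $K$. By (N) it must meet $K$ in both directions. Then $x\in K_1$, a contradiction.

So $\phi$ is analytic on $M\setminus K_1$. Having compact support, it vanishes on every component of $M\setminus K_1$ that is not relatively compact. The union of $K_1$ with the remaining components is compact, and we take it as $K'$.
\end{proof}

The next lemma is a form of a standard duality argument.

\begin{lemma}\label{l2}
Let $\LL:\E\to\mathcal Y$ be linear and continuous, where $\mathcal Y$ is a finite sum of spaces of the type $\E(X)$, formed on $M$ or on a hypersurface. Suppose that for each $K,s$ there are $K',s'$ such that $y\in\mathcal Y'$ and $\LL^ty\in H^s_K$ imply $y\in H^{s'}_{K'}$. Then $\LL$ has closed range.
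\end{lemma}

\begin{proof}
The space of $y$ with $\LL^ty\in H^s_K$ is complete in the norm $\|y\|_\sigma+\|\LL^ty\|_s$, both for $\sigma=s'$ and for $\sigma=s'-1$. The two norms are therefore equivalent, so
\[
\|y\|_{s'}\le C\big(\|\LL^ty\|_s+\|y\|_{s'-1}\big).
\]
By Rellich's compactness theorem, the $H^{s'}$ distance from $y$ to $\ker\LL^t$ is then at most $C'\|\LL^ty\|_s$. Hence the range of $\LL^t$ meets each $H^s_K$ in a closed subspace.

An equicontinuous subset of $\E'$ is bounded in some $H^s_K$, and on it the weak$^*$ topology is that of $H^{s-1}_K$. By the Krein--\v{S}mulian theorem, the range of $\LL^t$ is thus weak$^*$ closed. For Fr\'echet spaces this is equivalent to $\LL$ having closed range \cite[IV.6.4, IV.7.7]{Schaefer}.
\end{proof}

We write $O(\lambda^{-\infty})$ for a family whose seminorms all decay faster than any power of $\lambda$. The following lemma replaces the energy estimate used in the globally hyperbolic theory.

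\begin{lemma}\label{l3}
Assume (N). Let $X$ be compact, or let $X=M$ with $g$ analytic and (P) in force. If $\Pi_\lambda\in\E$ and $\Box\Pi_\lambda=O(\lambda^{-\infty})$ in $\E(X)$, then there are $V_\lambda=O(\lambda^{-\infty})$ in $\E$ such that $\Box(\Pi_\lambda-V_\lambda)=0$ in $\E(X)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l1} and \ref{l2}, the map $\Box:\E\to\E(X)$ has closed range. It is therefore open onto its range. Let $\|\cdot\|_j$ be increasing seminorms defining $\E$. For each $j$, openness gives a seminorm $\|\cdot\|_j'$ on $\E(X)$ with the following property. If $\|\Box\Pi\|_j'<\epsilon$, then $\Box V=\Box\Pi$ in $\E(X)$ for some $V$ with $\|V\|_j<\epsilon$.

Choose $\lambda_j\uparrow\infty$ so that $\|\Box\Pi_\lambda\|_j'<\lambda^{-j}$ for $\lambda\ge\lambda_j$. For $\lambda_j\le\lambda<\lambda_{j+1}$, take the corresponding $V_\lambda$, which has $\|V_\lambda\|_j<\lambda^{-j}$.
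\end{proof}

\section{Solving the equations along a null geodesic}\label{s3}

Let $\gamma$ be an affinely parametrised null geodesic with tangent $k$. Choose a polarisation: a complex vector $e$, parallel along $\gamma$, with $e\cdot k=0$ and $e\cdot\bar e=1$. The stress tensor of a massless particle on $\gamma$ is the distribution
\begin{equation}
\mathbf T_\gamma(\theta)=\int\theta^{\mu\nu}k_\mu k_\nu\,ds .
\end{equation}

\begin{theorem}\label{t1}
Assume (N), and one of the following.
\begin{itemize}
\item[(a)] $X\subset M$ is compact, and $\gamma$ is a segment with both ends outside $X$.
\item[(b)] $X=M$, the metric is analytic, (P) holds, and $\gamma$ is inextendible.
\end{itemize}
Then there are smooth real two-forms $F_\lambda$, solving Maxwell's equations exactly on $X$, with these properties as $\lambda\to\infty$.
\begin{itemize}
\item[(i)] Away from $\gamma$, $F_\lambda$ and all its derivatives are locally $O(\lambda^{-\infty})$.
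\item[(ii)] For every smooth $\theta$ with compact support in $X$,
\begin{equation}\label{limit}
\int T_{\mu\nu}[F_\lambda]\,\theta^{\mu\nu}\,dV=\mathbf T_\gamma(\theta)+O(\lambda^{-1}).
\end{equation}
\item[(iii)] Near a point of $X$ that $\gamma$ passes exactly once, $F_\lambda=\lambda^{3/4}\re(e^{i\lambda S}b_\lambda)+O(\lambda^{-\infty})$, where $\im S\ge0$ and $b_\lambda$ is bounded in $C^\infty$. On $\gamma$ we have $S=0$, $dS=k$ and $b_\lambda=c\,k\wedge e+O(\lambda^{-1})$, with $c$ a nowhere vanishing function.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The approximate beam.} Since $\gamma$ may intersect itself, we first work in an abstract tube. This has coordinates $(s,y)$, $y\in\mathbb R^3$, and is mapped into $M$ by a local diffeomorphism sending $(s,0)$ to $\gamma(s)$. We pull back the metric.

The Gaussian beam construction \cite{Ralston,Sbierski} gives a smooth complex phase $S$ on a thin enough tube. On the axis, $S=0$, $dS=k$, and $g(dS,dS)$ vanishes to infinite order. Moreover $\im S\ge c_0(s)|y|^2$ with $c_0$ positive and continuous. For a two-form $a$,
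\begin{equation}
\Box(e^{i\lambda S}a)=e^{i\lambda S}\big[\lambda^2g(dS,dS)\,a-i\lambda\mathcal Ta+\Box a\big],
\qquad \mathcal T=2\nabla^\mu S\,\nabla_\mu+\nabla^\mu\nabla_\mu S .
\end{equation}
We solve $\mathcal Ta_0=0$ and $i\mathcal Ta_j=\Box a_{j-1}$ to infinite order on the axis. As $\nabla S$ is tangent to the axis, these are successive linear ordinary differential equations for the Taylor coefficients in $y$. On the axis we take $a_0=c\,l\wedge e$, where $l$ is parallel with $l\cdot k=1$, and $c\neq0$ solves $2c'+(\nabla^\mu\nabla_\mu S)c=0$.

Borel's lemma gives an amplitude $a\sim\sum\lambda^{-j}a_j$, supported near the axis. Put $\Pi_\lambda=\lambda^{-5/4}e^{i\lambda S}a$. Since $|y|^{2N}e^{-\lambda\im S}=O(\lambda^{-N})$ for every $N$, we have $\Box\Pi_\lambda=O(\lambda^{-\infty})$. Also $d\delta\Pi_\lambda=\lambda^{3/4}e^{i\lambda S}b_\lambda$, and the leading term of $b_\lambda$ on the axis is $k\wedge\iota_ka_0=c\,k\wedge e$.

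\emph{Its stress tensor.} Let $F=\re d\delta\Pi_\lambda$. The terms of $T[F]$ with phases $2S$ and $-2\bar S$ contribute $O(\lambda^{-\infty})$ against a test tensor, by non-stationary phase \cite[Thm.~7.7.1]{H1}. The remaining term is $\lambda^{3/2}e^{-2\lambda\im S}$ times a smooth tensor, whose leading value on the axis is $\frac12|c|^2k_\mu k_\nu$. Laplace's method in $y$ gives
\[
\int T_{\mu\nu}[F]\,\theta^{\mu\nu}dV=\int h(s)\,\theta^{\mu\nu}k_\mu k_\nu\,ds+O(\lambda^{-1}),
\]
with $h$ smooth and positive.

Now $dF=0$ and $\delta F=O(\lambda^{-\infty})$, so $T[F]$ is conserved up to $O(\lambda^{-\infty})$. Taking $\theta^{\mu\nu}=\nabla^{(\mu}Y^{\nu)}$ gives $\int h\,(k\cdot Y)'\,ds=0$ for all test vector fields $Y$. Hence $h$ is constant, and we rescale $c$ so that $h=1$.

\emph{Passing to $M$.} In case (a), cut $\Pi_\lambda$ off near the ends of the tube, which lie outside $X$. In case (b), $\gamma$ is proper, so a thin enough support maps properly into $M$. In both cases we push $\Pi_\lambda$ forward by summing over preimages, and the sum is locally finite.

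This creates cross terms in the stress tensor, with phases $S_1+S_2$, $S_1-\bar S_2$ and their negative conjugates. They are exponentially small except near self-intersections of $\gamma$. At a self-intersection the two tangents are not parallel, since otherwise $\gamma$ would be closed, contrary to (N). So these phases are non-stationary, and the cross terms contribute $O(\lambda^{-\infty})$.

\emph{The exact field.} Take $V_\lambda$ from Lemma~\ref{l3} and set $F_\lambda=\re d\delta(\Pi_\lambda-V_\lambda)$. By \eqref{hertz} this solves Maxwell's equations on $X$. It differs from the approximate beam by $O(\lambda^{-\infty})$, so (i)--(iii) hold.
\end{proof}

The region $X$ in (a) need not be small, and it may contain closed timelike curves. For example, Sanzeni \cite{Sanzeni} proved (N) for the Kerr-star spacetime, the extension of a subextremal Kerr black hole through both horizons to negative radius. So (a) applies to every compact part of that spacetime, including parts of its chronology-violating region. Kerr is the other rotating spacetime considered in \cite{AH}.

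\section{Spacetimes without a geometrical optics limit?}\label{s4}

The criterion in \cite{LR} compares the wavelength with the curvature scale, so every flat spacetime meets it. The following two flat examples show that it does not guarantee fields on the whole spacetime which follow a given ray. They also show that neither (N) nor (P) can be omitted from Theorem~\ref{t1}(b).

First, take the four-torus with $2\pi$-periodic coordinates and
\[
g=-dt^2+dx^2+2^{-1/2}(dy^2+dz^2).
\]
This is analytic and, being compact, satisfies (P). The components of a Maxwell field solve the wave equation. Their Fourier coefficients are thus supported on the integer solutions of
\[
n_0^2-n_1^2=\sqrt2\,(n_2^2+n_3^2),
\]
all of which have $n_2=n_3=0$. Every Maxwell field is therefore independent of $y$ and $z$, and so is every limit of Maxwell stress tensors. The closed ray $t=x$, $y=z=0$ carries a conserved particle stress tensor, obtained by integrating over one period. No sequence of Maxwell fields approaches it.

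Second, take Minkowski spacetime with the origin removed. This is analytic and stably causal, and satisfies (N). The ray $\gamma(s)=(s,s,0,0)$, $s<0$, is inextendible.

We claim that every Maxwell field $F$ extends smoothly to the origin. Subtract from $F$ the solution of the wave equation on $\mathbb R^4$ with the same data at $t=-1$. The difference $v$ vanishes outside the closed future cone of the origin. For $t>0$, it agrees with the smooth solution $v'$ on $\mathbb R^4$ that has the same data at $t=1$. The data of $v'$ at $t=0$ vanish away from the origin, and hence everywhere by continuity. So $v'=0$ and $v=0$, which proves the claim.

Now let $\chi$ be a test function on $\mathbb R^4$ equal to $1$ near the origin, and put $\theta^{\mu\nu}=(\partial_t)^{(\mu}\nabla^{\nu)}\chi$. This has compact support in the punctured spacetime. Conservation on $\mathbb R^4$ gives $\int T_{\mu\nu}[F]\theta^{\mu\nu}dV=0$ for every $F$, whereas $\mathbf T_\gamma(\theta)=-1$. So \eqref{limit} is impossible.

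\section{Light pulses in G\"odel spacetime}\label{s5}

We fix the unit of length by setting $\Omega=1$. Let $w=\rho e^{i\varphi}$ range over the unit disc, and put $q=1-\rho^2$. The G\"odel metric is
\begin{equation}
g=-(e^0)^2+m\bar m+dz^2,\qquad e^0=dt+\frac{2\rho^2}{q}\,d\varphi,\qquad m=\frac{\sqrt2\,dw}{q}.
\end{equation}
(G\"odel's cylindrical radius $r$ is given by $\rho=\tanh r$.) The dust has four-velocity $\partial_t$. The isometries preserving $\partial_t$ and $\partial_z$ act transitively, and they include the rotations about the $z$-direction at each point.

With momenta $p_t=-E$, $p_\varphi=L$ and $p_z=p$, the geodesic Hamiltonian $H$ is given by
\[
2H=-E^2+p^2+\tfrac12q^2p_\rho^2+\tfrac12\big(L/\rho+(2E-L)\rho\big)^2 .
\]
For $0<L<E$, the last term has its minimum $2L(2E-L)$ at $\rho^2=L/(2E-L)$. Setting $E=1$ and $H=0$ there, we obtain for each $p\in[-1,1]$ a null geodesic
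\begin{equation}\label{helix}
\gamma_p:\quad w=\rho_0e^{i\nu t},\quad z=vt,\quad \frac{dt}{ds}=1-2L,
\end{equation}
where
\[
L=1-\sqrt{\frac{1+p^2}{2}},\qquad \rho_0^2=\frac{L}{2-L},\qquad \nu=\frac{2-2L}{1-2L},\qquad v=\frac{p}{1-2L}.
\]
The limiting cases $p=\pm1$ are the axial rays $w=0$, $z=\pm t$. A null vector with $E=1$ is determined by $p$ up to isometry. So every null geodesic is an isometric image of some $\gamma_p$.

Since $dt/ds\ge\sqrt2-1$, each $\gamma_p$ is injective and proper, and (N) holds. For (P), consider the isometries above that carry some $\gamma_p(0)$ into a compact set $K$. They form a compact family, and their inverses carry $K$ into a set on which $|t|$ is bounded. Null segments with $E=1$ and both ends in $K$ therefore have bounded affine length, and they lie in a compact set. Thus Theorem~\ref{t1}(b) applies to every ray in G\"odel spacetime.

That theorem says nothing about the size of the fields at infinity, or about how long they follow the ray at a given frequency. In G\"odel spacetime we can control both. Let $\varepsilon=T(\partial_t,\partial_t)$ be the energy density measured by the dust, and let $d\mathsf v=2q^{-2}\rho\,d\rho\,d\varphi\,dz$, so that $dV=dt\,d\mathsf v$. We call $\int\varepsilon\,d\mathsf v$ the energy at time $t$. For a field of unit energy, define its mean square distance from $\gamma_p$ by
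\begin{equation}
\sigma^2(t)=\int\big(|w-\rho_0e^{i\nu t}|^2+(z-vt)^2\big)\,\varepsilon\,d\mathsf v .
\end{equation}

\begin{theorem}\label{t2}
Fix $p\in[-1,1]$. There is a constant $C$ such that, for all large $\lambda$ and all $1\le\tau\le\lambda$, G\"odel spacetime carries a global Maxwell field with frequencies in $[\lambda/2,2\lambda]$, unit energy at every $t$, and
\begin{equation}\label{bound}
\sigma^2(t)\le C\,\tau/\lambda\qquad\text{for }|t|\le\tau .
\end{equation}
If $p=\pm1$, one can have $\sigma^2(t)\le C/\lambda$ for all $t\in\mathbb R$. If $|p|<1$, the order $\tau/\lambda$ cannot be improved by any superposition of the modes \eqref{mode} below with $(n,\kappa)/\lambda$ near $(L,p)$.
\end{theorem}

\begin{proof}
\emph{The field equations.} Put $\ell_\pm=e^0\pm dz$. The general complex two-form of one duality is
\begin{equation}
\mathcal F=\alpha\,\ell_-\wedge m+\beta\,\ell_+\wedge\bar m+f\,(\ell_-\wedge\ell_+-m\wedge\bar m).
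\end{equation}
If $d\mathcal F=0$, then $\re\mathcal F$ is a Maxwell field, with $\varepsilon=|\alpha|^2+|\beta|^2+2|f|^2$. The structure equations are
\[
d\ell_\pm=i\,m\wedge\bar m,\qquad dm=-\frac{w}{\sqrt2}\,m\wedge\bar m .
\]
The frame dual to $(\ell_\pm,m,\bar m)$ consists of $\frac12(\partial_t\pm\partial_z)$, $(q\partial_w+i\bar w\partial_t)/\sqrt2$ and the conjugate of the last.

Let $\alpha,\beta,f$ be proportional to $e^{i(\kappa z-\omega t)}$, and write $D=q\partial_w+\omega\bar w$ and $\bar D=q\partial_{\bar w}-\omega w$. The four components of $d\mathcal F=0$ are
\begin{equation}\label{four}
\begin{aligned}
\sqrt2\,Df&=-i(\omega-\kappa)\alpha, &\qquad \sqrt2\,(\bar D+w)\alpha&=-i(\omega+\kappa-2)f,\\
\sqrt2\,\bar Df&=i(\omega+\kappa)\beta, & \sqrt2\,(D+\bar w)\beta&=i(\omega-\kappa+2)f .
\end{aligned}
\end{equation}

\emph{Modes.} For an integer $n\ge1$, put $u_j=w^jq^{\omega-n}e^{i(\kappa z-\omega t)}$. Differentiation gives
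\[
\begin{aligned}
Du_n&=n\,u_{n-1}, &\qquad (\bar D+w)u_{n-1}&=-(2\omega-n-1)u_n,\\
\bar Du_n&=-(2\omega-n)u_{n+1}, & (D+\bar w)u_{n+1}&=(n+1)u_n .
\end{aligned}
\]
The left pair of equations in \eqref{four} is therefore solved by
\begin{equation}\label{mode}
f=u_n,\qquad \alpha=c_1u_{n-1},\qquad \beta=c_2u_{n+1},\qquad
c_1=\frac{i\sqrt2\,n}{\omega-\kappa},\qquad c_2=\frac{i\sqrt2\,(2\omega-n)}{\omega+\kappa}.
\end{equation}
Both equations of the right pair then reduce to $(\omega-\kappa)(\omega+\kappa-2)=2n(2\omega-n-1)$. We take the root
\begin{equation}\label{disp}
\omega(n,\kappa)=2n+1+\sqrt{(\kappa-1)^2+2n(n+1)} .
\end{equation}

Suppose now that $|p|<1$, so that $L>0$. Treat $n$ as a real variable, and work in the window $|n-\lambda L|,|\kappa-\lambda p|\le2\sqrt\lambda$. Note that $\sqrt{p^2+2L^2}=1-2L$. By \eqref{disp}, at $(n,\kappa)=\lambda(L,p)$ we have
\begin{equation}\label{grad}
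\omega=\lambda+O(1),\qquad (\partial_n\omega,\partial_\kappa\omega)=(\nu,v)+O(\lambda^{-1}).
\end{equation}
The second derivatives of $\omega$ are $O(\lambda^{-1})$ throughout the window, as are the logarithmic derivatives of $c_1$ and $c_2$.

\emph{Radial profiles.} Set $\Psi=(e^{i\varphi}\alpha,\,e^{-i\varphi}\beta,\,\sqrt2f)$, so that $\varepsilon=|\Psi|^2$. For the mode \eqref{mode},
\[
\Psi=a\,e^{i(n\varphi+\kappa z-\omega t)},\qquad a=\rho^nq^{\omega-n}\big(c_1/\rho,\;c_2\rho,\;\sqrt2\big).
\]
Let $\hat a$ be $a$ normalised in $L^2(q^{-2}\rho\,d\rho)$. We claim that
\begin{equation}\label{profile}
\|(\rho-\rho_0)\hat a\|+\|\partial_n\hat a\|+\|\partial_\kappa\hat a\|\le C\lambda^{-1/2}.
\end{equation}
In the variable $y=\rho^2$, each $|a_j|^2q^{-2}\rho\,d\rho$ is a multiple of a beta density $y^{A-1}(1-y)^{B-1}dy$. Here $A\in\{n,n+1,n+2\}$ and $B=2\omega-2n-1$. Both parameters are of order $\lambda$, and $A/(A+B)=\rho_0^2+O(\lambda^{-1/2})$. By the usual formulae for the beta distribution, the three quantities
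\[
y-\rho_0^2,\qquad \log(\rho/\rho_0),\qquad \log(q/q_0),\qquad\text{where } q_0=1-\rho_0^2,
\]
each have mean square $O(\lambda^{-1})$. The first of these bounds the first term of \eqref{profile}.

For the other two terms, put $\tilde a=\rho_0^{-n}q_0^{n-\omega}a$, which has the same normalisation $\hat a$. Differentiation in $n$ or $\kappa$ multiplies each component of $\tilde a$ by a bounded combination of the two logarithms, plus $O(\lambda^{-1})$. Since $\|\partial\hat a\|\le2\|\partial\tilde a\|/\|\tilde a\|$, the claim follows.

\emph{The pulse.} Fix a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $1\le\Delta\le\sqrt\lambda$, take the exact solution
\begin{equation}
\Psi=N\sum_n\int d\kappa\;b(n,\kappa)\,e^{i(n\varphi+\kappa z-\omega t)},\qquad
b=\chi\Big(\frac{n-\lambda L}{\Delta}\Big)\chi\Big(\frac{\kappa-\lambda p}{\Delta}\Big)\hat a .
\end{equation}
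By Plancherel's theorem in $(\varphi,z)$, its energy is independent of $t$ and comparable to $N^2\Delta^2$. Choose $N$ to make the energy one.

Multiplying $\Psi$ by $z-vt$ replaces $b$ with
\[
i\partial_\kappa b+t(\partial_\kappa\omega-v)\,b .
\]
Multiplying $\Psi$ by $e^{i\varphi}-e^{i\nu t}$ replaces $b(n)$ with
\[
e^{it[\omega(n)-\omega(n-1)]}\,b(n-1)-e^{i\nu t}\,b(n).
\]
By \eqref{grad} and \eqref{profile}, both expressions have norm at most $C(\Delta^{-1}+\Delta|t|/\lambda)$. Both also vanish outside a set of $(n,\kappa)$ of measure $O(\Delta^2)$. Since $|w-\rho_0e^{i\nu t}|\le|\rho-\rho_0|+|e^{i\varphi}-e^{i\nu t}|$, we conclude that
\begin{equation}
\sigma(t)\le C\big(\Delta^{-1}+\Delta|t|/\lambda\big)\qquad\text{for all }t .
\end{equation}
The choice $\Delta=\sqrt{\lambda/\tau}$ gives \eqref{bound}.

\emph{Optimality.} For $(n,\kappa)/\lambda$ near $(L,p)$, equation \eqref{disp} gives $\partial_\kappa^2\omega\ge c/\lambda$ for some $c>0$. Acting on the Fourier coefficients of any superposition, $z$ at time $0$ is $i\partial_\kappa$. Likewise $z-v\tau$ at time $\tau$ is $i\partial_\kappa+\tau(\partial_\kappa\omega-v)$. The commutator of these operators is $i\tau\,\partial_\kappa^2\omega$. The uncertainty inequality then gives $\sigma(0)\sigma(\tau)\ge c\tau/2\lambda$.

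\emph{Axial rays.} By the reflection $z\to-z$, it suffices to treat $p=1$. Put $\zeta=t-z-i\log q$, so that $\im\zeta\ge0$ and $d\zeta\wedge dw=\ell_-\wedge dw$. Let $G(\zeta)=\int G_0(\mu)e^{i\mu\zeta}d\mu$, with $G_0\ne0$ smooth and supported in $[1,2]$. Then
\begin{equation}
\mathcal F=q\,G(\lambda\zeta)\,\ell_-\wedge m=\sqrt2\,G(\lambda\zeta)\,d\zeta\wedge dw
\end{equation}
is closed. It is a null field of the type described by Robinson \cite{Robinson}. With $y=-\log q\ge\rho^2$,
\[
\varepsilon\,d\mathsf v=\big|G\big(\lambda(t-z)+i\lambda y\big)\big|^2e^{-y}\,dy\,d\varphi\,dz .
\]
Integration by parts gives $|G(\zeta)|\le C(1+|\zeta|)^{-2}e^{-\im\zeta}$. So the energy is constant and of order $\lambda^{-2}$, while the integral of $\rho^2+(z-t)^2$ against $\varepsilon\,d\mathsf v$ is $O(\lambda^{-3})$. After normalisation, $\sigma^2\le C/\lambda$ for all $t$.
\end{proof}

If $\tau\to\infty$ and $\tau/\lambda\to0$, the whole stress tensor of these pulses converges to $(1-2L)\mathbf T_{\gamma_p}$. Indeed, its frame components are bounded by $\varepsilon$, so any subsequential limit is a conserved, symmetric, measure-valued tensor supported on $\gamma_p$. Such a tensor is proportional to $k^\mu k^\nu$ \cite[\S2]{GW}, and \eqref{bound} fixes the coefficient.

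Restoring $\Omega$, a pulse of frequency $\omega=\lambda\Omega$ follows its ray for times $t\ll\omega/\Omega^2$. The number of turns of the helix over which it does so grows without bound with the frequency.

\section{Wavefronts and propagation speed}\label{s6}

Asenjo and Hojman \cite{AH} inferred a superluminal group velocity from an expansion at small distances. The response in \cite{LR} was that signalling is governed by the front velocity, which is one by the local theory \cite{Friedlander}. For our modes, the axial group velocity can be read off exactly from \eqref{disp}, and it satisfies $|\partial_\kappa\omega|<1$.

The appeal to fronts, however, presupposes that global fields in G\"odel spacetime can have fronts. Closed timelike curves might conceivably constrain the fields so much that they cannot. Following Yurtsever \cite{Yurtsever,Friedman}, a spacetime is called \emph{benign} if local solutions always extend globally. We can decide this property point by point. The obstruction that appears is a classical counterpart of the one used by Kay, Radzikowski and Wald for quantum fields \cite{KRW}.

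\begin{theorem}\label{t3}
Let $(M,g)$ be analytic and satisfy (N) and (P), and let $x\in M$. The following are equivalent.
\begin{itemize}
\item[(i)] Every Maxwell field defined near $x$ agrees, on some neighbourhood of $x$, with a Maxwell field on $M$.
\item[(ii)] No null geodesic passes through $x$ twice.
\end{itemize}
In particular, (i) holds at every point of G\"odel spacetime.
\end{theorem}

\begin{proof}
\emph{(ii) implies (i).} Let $F$ be given on a contractible, globally hyperbolic neighbourhood $U$ of $x$, with a smooth spacelike Cauchy surface $\Sigma\ni x$. On $U$ the Cauchy problem for $\Box$ is well posed \cite{BGP}.

We first find a Hertz potential on $U$. Write $F=dA$ with $\delta A=0$, so that $\Box A=0$. By the Poincar\'e lemma, $A=\delta\Pi_0$ for some $\Pi_0$. Since $\delta\Box\Pi_0=0$, we also have $\Box\Pi_0=\delta Z$ for some three-form $Z$. Solve $\Box Y=Z$. Then $\Pi=\Pi_0-\delta Y$ satisfies $\Box\Pi=0$ and $d\delta\Pi=F$.

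Next, there is a closed ball $B\subset\Sigma$ about $x$ that no null geodesic meets twice. Otherwise there would be null segments with both ends in $\Sigma$ and tending to $x$. They must leave $U$, since $\Sigma$ is acausal in $U$. By (P) they lie in a compact set, and by (N) their lengths in an auxiliary Riemannian metric are bounded. A subsequence then converges to a null geodesic loop at $x$, contrary to (ii).

Define
\[
\LL\Phi=\big(\Box\Phi,\ \text{Cauchy data of $\Phi$ on $B$}\big)\in\E\oplus\E(B)^2,
\]
where $\E(B)$ is formed on $\Sigma$. It suffices to show that $\LL$ is onto. For then some global solution has the data of $\Pi$ on $B$, and it equals $\Pi$ near $x$ by local uniqueness.

The transpose is $\LL^t(\phi,\eta)=\Box\phi+\tilde\eta$. Here $\tilde\eta$ is the distribution, supported in $B$, that applies $\eta$ to Cauchy data. Suppose that $\psi=\Box\phi+\tilde\eta$ lies in $H^s_K$. Lemma~\ref{l1}(ii), applied to $K\cup B$, confines $\supp\phi$ to a fixed compact set. A null geodesic through a point outside $B$ avoids $B$ in at least one direction, and it leaves $\supp\phi$ in that direction. So (F1) gives $\phi\in H^{s+1}_{\rm loc}(M\setminus B)$.

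Fix $\chi\in C_0^\infty(U)$ equal to $1$ near $B$. Then
\[
\Box(\chi\phi)+\tilde\eta=\chi\psi+[\Box,\chi]\phi=:\psi_1\in H^s_{\supp\chi}.
\]
Pair this with the solution $\Phi_{\mathsf d}$ of $\Box\Phi=0$ on $U$ that has smooth Cauchy data $\mathsf d$. The result is
\begin{equation}\label{pair}
\langle\eta,\mathsf d\rangle=\langle\psi_1,\Phi_{\mathsf d}\rangle .
\end{equation}
The map $\mathsf d\mapsto\Phi_{\mathsf d}$ is continuous in $C^\infty$. So the order of $\eta$ is bounded in terms of $s$ alone, and $\eta$ lies in a Sobolev space depending only on $s$. By Lemma~\ref{l1}(i), so does $\phi$. Lemma~\ref{l2} now shows that $\LL$ has closed range.

Finally, suppose $\psi=0$. The argument with (F2) in place of (F1) shows that $\phi$ is analytic on the connected, non-relatively-compact set $M\setminus B$, so it vanishes there. Thus $\psi_1=0$, and \eqref{pair} gives $\eta=0$. Then $\Box\phi=0$, so $\phi$ is analytic on $M$ and vanishes. Hence $\LL^t$ is injective and the range of $\LL$ is dense. Being also closed, it is the whole space.

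\emph{(i) implies (ii).} Suppose that a null geodesic leaves $x$ with tangent $k_1$ and returns with tangent $k_2$. By (N), these are not parallel. Apply Theorem~\ref{t1}(a) to a short segment through $x$ with tangent $k_1$. This gives Maxwell fields $F_\lambda$ on a small neighbourhood $U$ of $x$, with seminorms that grow at most polynomially in $\lambda$. By part (iii) of that theorem, their semiclassical wavefront set over $x$ is $\{\pm k_1\}$.

Let $\mathcal S(O)$ be the Fr\'echet space of Maxwell fields on $O$, and let $U_j\subset U$ be a base of neighbourhoods of $x$. The pairs $(F,F')\in\mathcal S(U)\times\mathcal S(M)$ with $F=F'$ on $U_j$ form a Fr\'echet space. By (i), the projections of these spaces cover $\mathcal S(U)$. By the Baire and open mapping theorems, one of the projections is onto and open.

So, for some $j$, the fields $F_\lambda|_{U_j}$ extend to global Maxwell fields $F'_\lambda$ that are polynomially bounded on a compact neighbourhood of the loop. These satisfy $\Box F'_\lambda=0$. By the semiclassical form of (F1), which also holds for systems with scalar principal symbol \cite{DZ}, their wavefront set is invariant under the geodesic flow. It therefore contains $(x,k_2)$, a contradiction.

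In G\"odel spacetime, (ii) holds because the curves \eqref{helix} are injective.
\end{proof}

Every wavefront allowed by the local theory is thus, near any one of its points, the front of a Maxwell field on the whole of G\"odel spacetime. The local result that fronts move at unit speed applies to these global fields. Although a closed timelike curve passes through every event, no sufficiently local measurement of a Maxwell test field can reveal a consistency constraint.

\section{Discussion}

The modes of \cite{AH} show that a particular real phase cannot have an exactly null gradient. This is no obstacle to the optical limit. Every null geodesic of G\"odel spacetime is followed by exact, global, finite-energy Maxwell fields, which confirms the conclusion of \cite{LR} in a stronger sense than was argued there. The further claim that the limit is always available holds on compact regions when no ray is imprisoned. As a claim about fields on the whole spacetime it is false in general, and true for analytic spacetimes satisfying (N) and (P).

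Three questions remain open. We do not know whether analyticity can be removed from Theorems~\ref{t1}(b) and \ref{t3}. The global fields in those two theorems come with no growth bound at infinity, and we have not determined when one can be imposed. Finally, the time scale $\omega/\Omega^2$ has been shown to be optimal only for superpositions of the modes \eqref{mode}, and not for all finite-energy fields.

\end{document}
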